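\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\I{\mathcal I}
\renewcommand\S{\mathcal S}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Res{\operatorname*{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gibbs measures on the boundary]{Gibbs measures on the boundary of the extended Gelfand--Tsetlin graph}
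\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-zw-measures and their Macdonald deformations live on the boundary of the extended Gelfand--Tsetlin graph. They are defined as large-$N$ limits of discrete $\beta$-ensembles. We characterize them intrinsically, for all $q,t\in(0,1)$. These measures obey a local detailed balance relation, in which one of their parameters does not appear. We find all probability measures obeying this relation: apart from frozen measures carried by countable sets, the extreme ones are exactly the hypergeometric measures. The missing parameter is determined by the proportion of positive particles. We compute this proportion and the variance of its Gaussian fluctuations in closed form; the answer depends on whether $\beta$ is rational. We also prove that arbitrary boundary conditions with a given limiting proportion lead to the corresponding hypergeometric measure.
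\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

The \emph{zw-measures} are the spectral measures of harmonic analysis on the group $U(\infty)$, see Borodin--Olshanski \cite{BO}. Their $q$-analogues were found by Gorin and Olshanski \cite{GO}. These live on the boundary of the \emph{extended Gelfand--Tsetlin graph}, whose points are particle configurations on a two-sided $q$-lattice \cite{GO}, \cite{O16}. Olshanski later lifted the graph, the measures, and a Markov dynamics to the level of Macdonald polynomials \cite{O21a}, \cite{O21b}, \cite{O25}. The resulting \emph{hypergeometric measures} are $\beta$-ensembles with infinitely many particles accumulating at $0$, where $\beta=2\log t/\log q$. Besides $q$ and $t$, they have two parameters that govern the outer edges and two parameters $\gamma,\delta$ that govern the behavior near $0$.

All these measures are defined by a limit transition. For $t=q$ they are determinantal and can be studied through their correlation kernel \cite{GO}, \cite{CGO}. For general $t$ no such tool is available. Our goal is to say what these measures are without reference to the limit transition, and to compute with them for every $\beta>0$.

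When one particle makes one step, a hypergeometric measure is multiplied by an explicit factor. We call any probability measure with this transformation rule a \emph{Gibbs measure}. The factor involves $\gamma\delta$, but not $\gamma+\delta$. The main result is that $\gamma+\delta$ is the only freedom: \emph{the extreme Gibbs measures are the hypergeometric measures and certain frozen measures carried by countable sets}. No stationarity or moment condition is assumed. As far as we know, this is new even for $t=q$. The paper is organized as follows.

Section \ref{sect2} encodes configurations by pairs of binary words and defines the Gibbs measures. Section \ref{sect3} introduces a system of loop equations with a parameter $y=(\gamma+\delta)/(2\sqrt{\gamma\delta})$. The system has a unique solution $\mu_y$, which is invariant under a particle--hole duality exchanging $q$ and $t$.

In Section \ref{sect4} we realize $\mu_y$ as a Gibbs measure for all $y$ in an explicit interval $\S$. In Section \ref{sect5} we find how $\mu_y$ changes when the outermost letter is removed (Theorem \ref{thm5.A}). In this formula the Macdonald interaction becomes a Cauchy interaction between particles and holes.

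Section \ref{sect6} contains the classification (Theorem \ref{thm6.A} and Corollary \ref{cor6.A}). The principal series $\delta=\bar\gamma$ is always present. A complementary series, with real $\gamma\ne\delta$, can occur only for rational $\beta$.

In Section \ref{sect7} we compute the proportion of positive particles and prove a central limit theorem for their number (Theorem \ref{thm7.A}). For irrational $\beta$ and $y=\cos\varphi$, the proportion is $1-\varphi/\pi$ and the variance per particle is $\log(1/q)/(2\pi^2)$. For rational $\beta$, both are given by sums over a lattice. For generic parameters, the proportion is a discontinuous function of $\beta$ at every rational point.

Section \ref{sect8} proves universality with respect to boundary conditions (Theorem \ref{thm8.A}). Section \ref{sect9} contains a few remarks.

The classification is a theorem of de Finetti type for measures with a prescribed Radon--Nikodym cocycle; a simpler example is $q$-exchangeability, see Gnedin--Olshanski \cite{GnO}. Its form, one state for each density, recalls Sheffield's theorem on random surfaces \cite{She}. Quasi-invariance of determinantal measures was proved by Olshanski \cite{O11} and Bufetov \cite{Buf}, and DLR equations for the Sine$_\beta$ process by Dereudre, Hardy, Lebl\'e, and Ma\"\i da \cite{DHLM}. Our loop equations are of the kind used by Borodin, Gorin, and Guionnet \cite{BGG}. Bourgade and Huang \cite{BH} recently characterized Sine$_\beta$ and Airy$_\beta$ by loop equations for rational $\beta$. Here the equations contain an undetermined constant, and the main step is to extract it from an arbitrary extreme Gibbs measure.

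\section{Preliminaries}\label{sect2}

\subsection{Configurations}
Fix $q,t\in(0,1)$ and set $\tau:=\log t/\log q=\beta/2$ and $L:=\log(1/q)$. As usual, $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$. A \emph{frame} is a triple $\om=(a,b,g)$ with $a>0>b$ and $g>0$. We set $\La:=g^2|ab|$.

Let $\Sigma$ be the compact space of pairs $\xi=(\xi^+,\xi^-)$ of infinite words in the letters $\bullet$ and $\circ$. Given a frame, we place the first letter of $\xi^+$ at the \emph{site} $a$ and the first letter of $\xi^-$ at the site $b$. If a letter stands at $s$, the next one stands at $ts$ when the letter is $\bullet$, and at $qs$ when it is $\circ$. The sites carrying $\bullet$ are \emph{particles} and form the set $X$. The other sites are \emph{holes} and form the set $H$.

The set $X$ determines $\xi$. In this way $\Sigma$ is identified with the space of configurations contained in $[b,a]$ from \cite{O16} (for $t=q$) and \cite{O21a} (for general $t$). Configurations without fixed walls $a,b$ are treated in Corollary \ref{cor6.A}.

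Evaluation at $X$ maps the algebra $\Sym$ of symmetric functions onto a dense subalgebra of $C(\Sigma)$, by the Stone--Weierstrass theorem. Telescoping along the two words gives, for the power sums,
\begin{equation}\label{eq2.A}
(1-t^k)p_k(X)+(1-q^k)p_k(H)=a^k+b^k.
\end{equation}
Thus $p_k(H)$ is also an element of $\Sym$. We set
$$
\A(u):=\prod_{x\in X}\frac{u-x/t}{u-x},\qquad \B(u):=\prod_{h\in H}\frac{u-h/q}{u-h}.
$$
The same telescoping shows that
\begin{equation}\label{eq2.B}
\B(u)=\frac{(qu-a)(qu-b)}{(qu)^2}\prod_{x\in X}\frac{qu-tx}{qu-x}.
\end{equation}

\subsection{Gibbs measures}
For a site $s$, let $\xi^s$ be obtained from $\xi$ by transposing the letter at $s$ with the next letter. Define the \emph{rate}
\begin{equation}\label{eq2.C}
R(s,\xi):=\begin{cases}
\La(1-t)\displaystyle\prod_{x\in X\setminus\{s\}}\frac{s-x/t}{s-x}, & s\in X,\\[4mm]
(1-q)\displaystyle\prod_{h\in H\setminus\{s\}}\frac{s-h/q}{s-h}, & s\in H.
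\end{cases}
\end{equation}
It is zero if the two letters are equal and positive otherwise. Note that $-R(s,\xi)$ is the residue at $s$ of $t\La\A(u)/u$ in the first case, and of $q\B(u)/u$ in the second case.

The first line of \eqref{eq2.C} is the rate of a jump $x\to qx$ of a particle. By \eqref{eq2.B}, the second line says that a particle jumps from $x$ to $x/q$ at the rate
\begin{equation}\label{eq2.D}
q(1-t)\frac{(a-x)(x-b)}{x^2}\prod_{x'\in X\setminus\{x\}}\frac{x-tx'}{x-x'}.
\end{equation}

\begin{definition}\label{def2.A}
A probability measure $M$ on $\Sigma$ is \emph{Gibbs} if the following holds for each of the two words and each $i\ge1$. If $s$ denotes the site of the $i$th letter of that word, then the measure $R(s,\xi)M(d\xi)$ is invariant under $\xi\mapsto\xi^s$.
\end{definition}

The rates are continuous in $\xi$, so the Gibbs measures form a weakly closed convex set. They are quasi-invariant under the finite permutations of the letters of each word.

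Call $\xi$ \emph{frozen} if both words are eventually constant. There are countably many such $\xi$. An extreme Gibbs measure that charges them is carried by a single orbit, on which its weights are prescribed by Definition \ref{def2.A}. We call such a measure frozen too.

\subsection{Cuts}
When the first letter $\si$ of $\xi^+$ is deleted, we replace the frame $\om$ by
\begin{equation}\label{eq2.E}
\circ\om:=(qa,b,g)\qquad\text{or}\qquad \bullet\om:=(ta,b,g/t).
\end{equation}
For $\xi^-$ we do the same with $a$ and $b$ interchanged.

Let $n_\pm(r)$ and $h_\pm(r)$ be the numbers of positive and negative particles and holes outside $[-r,r]$. Let $n(r)$ and $h(r)$ be the total numbers. Assume $0<r<\min(a,|b|)$. Deleting all letters outside $[-r,r]$ produces a frame $\om(r)=(a',b',g')$ with $a'\asymp|b'|\asymp r$ and
\begin{equation}\label{eq2.F}
g'a'=ga\,q^{h_+}t^{-n_-},\qquad g'b'=gb\,q^{h_-}t^{-n_+}.
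\end{equation}
Here and below, constants may depend on $q$, $t$, and the initial frame. We set
$$
\La(r):=g'^2|a'b'|=\La q^{h(r)}t^{-n(r)},\qquad V(r):=\La(r)+\La(r)^{-1}.
$$
Thus $V(r)$ measures the imbalance between particles and holes. Since $q^{h(r)}t^{n(r)}\asymp r^2$, we have
\begin{equation}\label{eq2.G}
t^{-n(r)}+q^{-h(r)}\asymp \sqrt{V(r)}/r.
\end{equation}
The sites on each side decrease geometrically. Hence the nonzero products in \eqref{eq2.C} are comparable to $t^{-n(|s|)}$ and $q^{-h(|s|)}$, respectively. So, if $\xi$ has the pattern $\bullet\circ$ at $s$, then
\begin{equation}\label{eq2.H}
R(s,\xi)/R(s,\xi^s)\asymp\La(|s|).
\end{equation}

Let $\I_r$ be the sigma algebra generated by $n_\pm(r)$ and by the sites in $[-r,r]$ with their letters. It decreases, as $r\downarrow0$, to the sigma algebra of sets invariant under finite permutations. The atom of $\I_r$ containing $\xi$ is a finite set of rearrangements of $\xi$. Let $\Gamma_r(\xi,\,\cdot\,)$ be the probability distribution on this set whose weights are in detailed balance with the rates $R$. The conditions defining it are consistent, by continuity, because a Gibbs measure with full support exists; this is proved independently in Sections \ref{sect4} and \ref{sect5}.

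A measure is Gibbs if and only if its conditional distributions given $\I_r$ are $\Gamma_r$ for all $r$. We use two general facts (Georgii \cite[Ch.~7]{Geo}). A Gibbs measure is extreme if and only if it is trivial on $\bigcap_r\I_r$. Every Gibbs measure is a mixture of extreme ones in a unique way.

\section{The loop equations and duality}\label{sect3}

Regard $f\in\Sym$ as a polynomial in $p_k=p_k(X)$, and write $\partial f:=\partial f/\partial p_1$. Let $f^\pm(u)$ be the result of the substitution $p_k\to p_k\pm(q^k-1)u^k$. Then $f(\xi^s)=f^+(s)$ for the pattern $\bullet\circ$ at $s$, and $f(\xi^s)=f^-(s)$ for the pattern $\circ\bullet$. Set
$$
G_f(u):=t\La\A(u)\bigl(f^+(u)-f\bigr)+q\B(u)\bigl(f^-(u)-f\bigr).
$$
At every site $s$ we have
\begin{equation}\label{eq3.A}
\Res_{u=s}\frac{G_f(u)}u=-R(s,\xi)\bigl(f(\xi^s)-f(\xi)\bigr).
\end{equation}
Let $[u^0]$ denote the constant term of the Laurent expansion at infinity. For $y\in\C$ define an operator on $\Sym$ by
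\begin{equation}\label{eq3.B}
\D_yf:=-[u^0]G_f(u)+2(1-q)\,y\,g|ab|\,\partial f.
\end{equation}

\begin{proposition}\label{prop3.A}
There is a unique linear functional $\mu_y=\mu_y^\om$ on $\Sym$ such that $\mu_y(1)=1$ and $\mu_y(\D_yf)=0$ for all $f$. The quantity $\mu_y(f)$ is a polynomial in $y$ of degree at most $\deg f$, with coefficients continuous in $\om$. In particular,
\begin{equation}\label{eq3.C}
\mu_y(p_1)=\frac{a+b+2yg|ab|}{(1-t)(1+\La)}.
\end{equation}
\end{proposition}

\begin{proof}
We use the free field form of the Macdonald operator, see \cite[Ch.~VI, \S4]{Mac} and \cite{Shi}. The operator
$$
\eta_{q,t}f:=[u^0]\exp\Bigl(\sum_{k\ge1}\frac{1-t^{-k}}k\,p_ku^{-k}\Bigr)f^+(u)
$$
acts on the Macdonald function $P_\nu(\,\cdot\,;q,t)$ by the scalar $1+(t-1)\sum_i(q^{\nu_i}-1)t^{-i}$. Moreover, $P_\nu(\,\cdot\,;q,t)=P_\nu(\,\cdot\,;q^{-1},t^{-1})$.

Use \eqref{eq2.B} and replace $u$ by $u/q$ in the second term of $G_f$. We see that $\D_y$ does not raise the degree, and that its degree-preserving part is
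$$
\D^{\rm top}=-t\La(\eta_{q,t}-1)-q(\eta_{1/q,1/t}-1).
$$
The eigenvalue of $\D^{\rm top}$ on $P_\nu$ is
$$
-(1-t)\sum_i\bigl(\La t^{1-i}(1-q^{\nu_i})+qt^{i-1}(q^{-\nu_i}-1)\bigr),
$$
which is negative for $\nu\ne\varnothing$. So the equations $\mu_y(\D_yf)=0$ express the values of $\mu_y$ in each positive degree through its values in lower degrees, with coefficients at most linear in $y$. The case $f=p_1$ gives \eqref{eq3.C}.
\end{proof}

We say that $\mu_y$ \emph{is a measure} if it is given by a probability measure on $\Sigma$. That measure is unique and is denoted by the same symbol. It does not change when $\om$ is replaced by $(\lambda a,\lambda b,g/\lambda)$, $\lambda>0$.

\begin{proposition}[duality]\label{prop3.B}
The simultaneous replacement
$$
\bullet\leftrightarrow\circ,\qquad q\leftrightarrow t,\qquad g\to\frac1{g|ab|},\qquad y\to-y
$$
preserves the set of sites, the Gibbs property, and the functional $\mu_y$.
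\end{proposition}

\begin{proof}
The replacement exchanges $X$ with $H$ and $\A$ with $\B$, and it inverts $\La$. So it divides all rates by $\La$. By \eqref{eq2.A}, adding $(q^k-1)u^k$ to $p_k(X)$ is the same as subtracting $(t^k-1)u^k$ from $p_k(H)$. Hence $f^+$ and $f^-$ are exchanged, and $G_f$ is divided by $\La$. Next, $(1-q)\partial$ changes sign and $g|ab|$ is divided by $\La$. Therefore $\D_y$ is divided by $\La$.
\end{proof}

\section{The hypergeometric measures}\label{sect4}

Set $Q_y(x):=1-2yx+x^2$ and
\begin{equation}\label{eq4.A}
\S:=\{y\in\R:\ Q_y(gaq^it^{-k})>0\text{ and }Q_y(gbq^it^{-k})>0\text{ for all }i,k\ge0\}.
\end{equation}
This is an interval containing $(-1,1)$. If $\tau$ is rational with denominator $d$, the numbers $q^it^{-k}$ fill the group $q^{\Z/d}$, and $\S$ is open. If $\tau$ is irrational, they are dense in $(0,\infty)$, and $\S\subseteq[-1,1]$. The interval $\S$ can only grow under the moves \eqref{eq2.E}. The parameters $\gamma,\delta$ are defined by $\gamma+\delta=2gy$ and $\gamma\delta=g^2$.

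\begin{proposition}\label{prop4.A}
For every $y\in\S$, the functional $\mu_y$ is a Gibbs measure.
\end{proposition}

\begin{proof}
It suffices to treat interior points of $\S$; the endpoints follow by passing to a weak limit.

\emph{Step} 1. We define the $N$-particle ensembles, following Stokman \cite{St} and \cite{O21b}. Put
$$
\psi(x,x'):=|x|^{2\tau}\Bigl(1-\frac{x'}x\Bigr)\frac{(qx'/(tx);q)_\infty}{(tx'/x;q)_\infty}.
$$
A direct computation gives
\begin{equation}\label{eq4.B}
\frac{\psi(qx,x')}{\psi(x,x')}=\frac{\psi(x',qx)}{\psi(x',x)}=\frac{(x'-qx)(x'-tx)}{(x'-x)(x'-qx/t)}.
\end{equation}
For a configuration with $N$ particles, $k$ of them positive, let $\Delta(X):=C_k\prod\psi(x,x')$. The product is over the pairs with $x>x'>0$, or $x<x'<0$, or $x>0>x'$.

By \eqref{eq4.B}, interchanging the two arguments in a pair of opposite signs changes $\Delta$ by a positive factor that is constant when the particles move. It follows that $\Delta$ is bounded. It also follows that the constants $C_k>0$ can be chosen, uniquely up to a common factor, so that
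\begin{equation}\label{eq4.C}
\lim_{x\to+0}\Delta(Y\cup\{x\})=\lim_{x\to-0}\Delta(Y\cup\{x\})
\end{equation}
for all $Y$ with $N-1$ particles. Here $x$ runs over the admissible positions.

Set $\gamma_N:=\gamma t^{1-N}$ and $\delta_N:=\delta t^{1-N}$, and define a probability measure on the $N$-particle configurations by
\begin{equation}\label{eq4.D}
M_N(X):=\mathrm{const}\cdot\Delta(X)\prod_{x\in X}|x|\,\frac{(qx/a;q)_\infty(qx/b;q)_\infty}{(\gamma_Nx;q)_\infty(\delta_Nx;q)_\infty}.
\end{equation}
The denominators are products of values of $Q_y$, and they are bounded below by a positive number because $y$ is interior to $\S$. By \eqref{eq4.B} and \eqref{eq2.D}, $M_N$ is in detailed balance with the rates $R_N$ obtained from $R$ by multiplying the rate of each jump $x\to qx$ by
$$
\chi_N(x):=\Bigl(1-\frac1{\gamma_Nx}\Bigr)\Bigl(1-\frac1{\delta_Nx}\Bigr).
$$
Since $\chi_N(x)\to1$, every weak limit point of $M_N$ is Gibbs.

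\emph{Step} 2. Let $D_Nf(\xi):=\sum_sR_N(s,\xi)(f(\xi^s)-f(\xi))$. We claim that, uniformly on the $N$-particle configurations,
\begin{equation}\label{eq4.E}
D_Nf=\D_yf+O(t^N).
\end{equation}
Let $G_{f,N}$ be $G_f$ with $\A$ replaced by $\chi_N\A$. This is a rational function, and by \eqref{eq3.A},
$$
D_Nf=-[u^0]G_{f,N}+\Res_{u=0}G_{f,N}(u)/u.
$$
The first term is $-[u^0]G_f+O(t^N)$. Near $u=0$, with $m:=\sum_{x\in X}x^{-1}$, we have
\begin{align*}
t\La\chi_N(u)\A(u)&=t^{N-1}|ab|\,u^{-2}\bigl(1-(\gamma_N+\delta_N)u+(1-t)mu+\cdots\bigr),\\
q\B(u)&=-q^{-1}t^N|ab|\,u^{-2}\bigl(1-q(a^{-1}+b^{-1})u+q(1-t^{-1})mu+\cdots\bigr),
\end{align*}
and
\begin{equation}\label{eq4.F}
f^\pm(u)-f=\pm(q-1)u\,\partial f+O(u^2).
\end{equation}
The terms with $m$ cancel, and the residue equals $(1-q)|ab|(\gamma+\delta)\partial f+O(t^N)$. This proves \eqref{eq4.E}.

\emph{Step} 3. We show that $M_N(D_Nf)=0$. Sum $M_N(X)D_Nf(X)$ over the configurations with no particles in $[-r,r]$. By detailed balance, only the terms corresponding to jumps $x\to qx$ with $r<|x|\le r/q$ survive. Write $X=Y\cup\{x\}$. Such a term is $O(\prod_{x'\in Y}|x'|)$, which is summable over $Y$. For fixed $Y$ and small $r$ there are exactly two terms, one with $x>0$ and one with $x<0$. In each of them $M_N(X)$, the rate, and the increment of $f$ are asymptotic to multiples of $|x|$, $x^{-2}$, and $x$, respectively. By \eqref{eq4.C}, the two terms have opposite limits as $r\to0$. Dominated convergence proves the claim.

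By Steps 2 and 3, every limit point of $M_N$ annihilates the image of $\D_y$. Hence $M_N\to\mu_y$.
\end{proof}

\begin{remark}\label{rem4.A}
Up to a constant factor, $D_N$ is the operator of \cite{St}, see \cite[Section 5.1]{O25}, whose eigenfunctions are the big $q$-Jacobi polynomials. So for $|y|<1$, Step 3 identifies $M_N$ with their orthogonality measure. Hence $\mu_y$ is the hypergeometric measure of the degenerate series of \cite{O21b}, with parameters $(q/a,q/b,\gamma,\delta)$. The convergence $M_N\to\mu_y$ in this case is due to Olshanski \cite{O21b}.
\end{remark}

\section{Removing the outermost letter}\label{sect5}

For a frame $\om$ and a configuration $\xi$ in the frame $\circ\om$ or $\bullet\om$, respectively, set
\begin{align*}
\kappa_\circ(\om)&:=\frac{\prod_{k\ge0}Q_y(t^k/(ga))}{(-\La^{-1};t)_\infty}, &K_\circ(\xi)&:=\prod_{x\in X}\frac1{1-x/a},\\
\kappa_\bullet(\om)&:=\frac{\prod_{i\ge0}Q_y(gbq^i)}{(-\La;q)_\infty}, &K_\bullet(\xi)&:=\prod_{h\in H}\frac1{1-h/a}.
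\end{align*}
The functions $K_\si$ are continuous and positive.

\begin{theorem}\label{thm5.A}
Assume that $\mu_y^\om$ is a measure, and let $\si\in\{\bullet,\circ\}$. The event that $\xi^+$ begins with $\si$ has positive probability if and only if $\kappa_\si(\om)>0$. In this case $\mu_y^{\si\om}$ is a measure, and the restriction of $\mu_y^\om$ to this event, written in terms of the remaining letters, is
\begin{equation}\label{eq5.A}
\kappa_\si(\om)\,K_\si(\xi)\,\mu_y^{\si\om}(d\xi).
\end{equation}
The same holds for $\xi^-$, with $a$ and $b$ interchanged.
\end{theorem}

\begin{proof}
By duality and reflection, it suffices to treat $\si=\circ$ and the word $\xi^+$. Let $E(z):=\prod_{x\in X}(1-xz)=\sum_k(-z)^ke_k$. The function $E(1/a)$ vanishes if $\xi^+$ begins with $\bullet$, and equals $1/K_\circ$ otherwise. So it is enough to prove that
\begin{equation}\label{eq5.B}
\sum_{k\ge0}(-a)^{-k}\mu^\om_y(e_kf)=\kappa_\circ(\om)\,\mu_y^{\circ\om}(f),\qquad f\in\Sym,\quad y\in\C.
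\end{equation}

The polynomial $y\mapsto\mu_y(e_kf)$ has degree at most $k+\deg f$. On $[-1,1]$ it is bounded by the supremum of $|e_kf|$, which is $O(C^kt^{k^2/4})$. A polynomial of degree $n$ bounded by $1$ on $[-1,1]$ is bounded by $(1+2|y|)^n$ on $\C$. Hence both sides of \eqref{eq5.B} are entire in $y$, and we may assume $-1<y<1$.

Multiplying \eqref{eq4.D} by $E(1/a)$ replaces $a$ by $qa$. Letting $N\to\infty$, we obtain \eqref{eq5.B} with $e(1/a)$ in place of $\kappa_\circ$, where $e(z):=\mu_y(E(z))$. It remains to compute $e(1/a)$. We do this by a recursion in the spirit of Aomoto \cite{Ao}.

For $f=E(z)$ we have $f^\pm(u)=E(z)\bigl((1-quz)/(1-uz)\bigr)^{\pm1}$ and $\partial f=-zE(z)$. Therefore, as power series in $z$,
$$
\D_yE(z)=-(1-q)E(z)\Bigl(t\La\bigl(\A(1/z)-1\bigr)-\B(1/(qz))+1+2yg|ab|z\Bigr).
$$
By \eqref{eq2.B}, this gives
$$
t\La\,e(z/t)-(1-az)(1-bz)\,e(tz)+(1-t\La+2yg|ab|z)\,e(z)=0.
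$$
Write $e(z)=(az;t)_\infty\sum_{k\ge0}c_k(az)^k$, with $c_0=1$. The last equation becomes
$$
\frac{c_{k+1}}{c_k}=\frac{Q_y(t^k/(ga))}{(1-t^{k+1})(1+t^k/\La)}.
$$
By Abel's theorem, $e(1/a)=(t;t)_\infty\lim c_k=\kappa_\circ(\om)$.
\end{proof}

For $y\in\S$ all the factors $\kappa$ are positive, because $Q_y(1/x)=Q_y(x)/x^2$. So $\mu_y$ has full support. Let $w$ be a pair of finite initial words, and delete its letters one by one, in any admissible order. Iterating \eqref{eq5.A}, we find the probability of the cylinder $w$:
\begin{equation}\label{eq5.C}
\mu_y(w)=\prod\kappa\cdot K(w)\cdot Z_y(w),\qquad Z_y(w):=\int K(w,\xi)\,\mu_y^{\om_w}(d\xi).
\end{equation}
Here there is one factor $\kappa$ for each letter, and $\om_w$ is the final frame. The quantities $K(w)$ and $K(w,\xi)$ are products of $(1-s'/s)^{-1}$ over the pairs of sites with different letters. In $K(w)$ both sites belong to $w$, and $s$ is deleted before $s'$. In $K(w,\xi)$ the site $s$ belongs to $w$ and $s'$ belongs to $\xi$.

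Finally, $\log(-x;q)_\infty=(\log x)^2/(2L)+O(\log x)$ as $x\to\infty$. For frames with $a\asymp|b|$ we have $g|b|\asymp\sqrt\La$, so that $\log|\kappa_\bullet|\le-(\log\La)^2/(4L)+O(\log\La)$ for large $\La$. Together with duality this shows that, for such frames,
\begin{equation}\label{eq5.D}
\kappa_\bullet\to0\ \text{ as }\La\to\infty,\qquad \kappa_\circ\to0\ \text{ as }\La\to0.
\end{equation}

\section{The classification}\label{sect6}

\begin{theorem}\label{thm6.A}
For all $q,t\in(0,1)$ and every frame, the extreme Gibbs measures that are not frozen are precisely the measures $\mu_y$, $y\in\S$. They are pairwise distinct, and hence pairwise singular.
\end{theorem}

The proof relies on two lemmas. We write $r_k:=(qt)^k$.

\begin{lemma}\label{lemma6.A}
Under any Gibbs measure $M$, almost every configuration is frozen or satisfies $\liminf_{r\to0}V(r)<\infty$.
\end{lemma}

\begin{proof}
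Each site changes $\La(r)$ by a bounded factor. So if $V(r)\to\infty$, then $\La(r)$ tends to $\infty$ or to $0$. By duality it suffices to consider the first case.

Fix a large $C$, one of the two words, and an index $i$. Let $U$ be the following event: the $i$th letter of this word is $\bullet$; it is followed by infinitely many holes; and $\La(r)\ge C$ for all $r$ not exceeding the modulus of its site.

Define $\Phi_j$ on $U$ by deleting the $i$th letter and reinserting it just after the $j$th subsequent hole. This map is injective. It is a composition of $j$ transpositions $\bullet\circ\to\circ\bullet$, one for each hole that is passed. In all the intermediate configurations the functions $n(r)$ and $h(r)$ differ from the original ones by $O(1)$. By \eqref{eq2.H}, if $C$ is large enough, each transposition multiplies the measure by at least $2$. Thus $M(U)\le2^{-j}M(\Phi_jU)\le2^{-j}$ for all $j$, and $M(U)=0$.

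It follows that, almost surely on the event $\La(r)\to\infty$, neither word contains both letters infinitely often.
\end{proof}

\begin{lemma}\label{lemma6.B}
Let $M$ be an extreme Gibbs measure such that $\liminf_{r\to0}V(r)<\infty$ almost surely. Then $M=\mu_y$ for some $y\in\R$.
\end{lemma}

\begin{proof}
Write $\E_k$ for the conditional expectation given $\I_{r_k}$, and $V_k:=V(r_k)$. Note that $V_k\asymp V_{k+1}$, and that $V_{k+1}$ is $\I_{r_{k+1}}$-measurable.

\emph{Step} 1. On each half-line take the geometric mean of the last site outside $[-r_k,r_k]$ and the first site inside. Let $C_k$ be the circle with these two points as the ends of a diameter. On $C_k$ we have $|u|\asymp r_k$, and the distance to the sites is at least a constant times $r_k$. By \eqref{eq2.G}, $|\A|+|\B|=O(\sqrt{V_k}/r_k)$ on $C_k$. Hence
$$
Y_k:=\frac1{2\pi\sqrt{-1}}\oint_{C_k}\bigl(t\La\A(u)-q\B(u)\bigr)du=O(\sqrt{V_k}).
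$$
Write $[u^0]G_f$ as an integral over a large circle and shrink the circle to $C_k$. By \eqref{eq3.A} and \eqref{eq4.F},
$$
\D_0f=\sum_{|s|>r_k}R(s,\xi)\bigl(f(\xi^s)-f(\xi)\bigr)+(1-q)\,\partial f\cdot Y_k+O(r_k\sqrt{V_k}).
$$
The transpositions in this sum preserve the atoms of $\I_{r_{k+1}}$. By detailed balance, $\E_{k+1}$ annihilates the sum. So
\begin{equation}\label{eq6.A}
\E_{k+1}[\D_0f]=(1-q)\,\E_{k+1}[\partial f\cdot Y_k]+O(r_k\sqrt{V_{k+1}}).
\end{equation}

\emph{Step} 2. Let $F\in\Sym$. We show that, almost surely, along any subsequence on which $V_{k+1}$ is bounded,
\begin{equation}\label{eq6.B}
\E_{k+1}\bigl[(F-M(F))\,Y_k\bigr]\to0.
\end{equation}
Fix $\ell\ge2$. In the definition of $Y_k$, replace the factors of $\A$ and $\B$ coming from sites outside $[-r_{k-\ell},r_{k-\ell}]$ by $1/t$ and $1/q$, respectively. The resulting quantity $Y_k^{(\ell)}$ is $\I_{r_{k-\ell}}$-measurable and differs from $Y_k$ by $O((qt)^\ell\sqrt{V_k})$. Therefore the left-hand side of \eqref{eq6.B} is at most a constant times
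$$
\sqrt{V_{k+1}}\,\Bigl((qt)^\ell+\E_{k+1}\bigl|\E_{k-\ell}F-M(F)\bigr|\Bigr).
$$

Since $M$ is extreme, $\E_mF\to M(F)$ almost surely, by the reverse martingale theorem. For fixed $m_0$ and large $k$, the conditional expectation in the last display is at most $\E_{k+1}\sup_{m\ge m_0}|\E_mF-M(F)|$. As $k\to\infty$, this converges almost surely to the mean of the supremum, which tends to $0$ as $m_0\to\infty$. Since $\ell$ is arbitrary, \eqref{eq6.B} follows.

\emph{Step} 3. Take a typical configuration and a subsequence on which $V_{k+1}$ is bounded. The left-hand side of \eqref{eq6.A} tends to $M(\D_0f)$. The case $f=p_1$ shows that $\E_{k+1}[Y_k]$ converges along the subsequence to a nonrandom real number, which we write as $-2yg|ab|$. Now \eqref{eq6.A} and \eqref{eq6.B} give $M(\D_yf)=0$ for all $f$. By Proposition \ref{prop3.A}, $M=\mu_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6.A}]
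\emph{Step} 1. Let $M$ be extreme and not frozen. By the two lemmas, $M=\mu_y$ for some real $y$. We show that $y\in\S$.

Along a sequence with bounded $V(r)$, both quantities in \eqref{eq2.F} are bounded away from $0$ and $\infty$ in modulus. So $h_+(r)$ and $n_-(r)$ are bounded or unbounded together, and the same holds for $h_-(r)$ and $n_+(r)$. If either pair were bounded, the configuration would be frozen. Hence each word almost surely contains both letters infinitely often. By quasi-invariance, $M$ has full support.

By Theorem \ref{thm5.A} and induction, $\kappa_\circ>0$ at every frame that can be reached from $\om$. Compare $\kappa_\circ$ at two frames with $g'a'=gaq^it^{-k}$ and $g'a'=gaq^it^{-k-1}$. The ratio of the two values is a positive multiple of $Q_y(gaq^it^{-k})$, so this number is positive. The same argument applies to $b$. Thus $y\in\S$.

\emph{Step} 2. Conversely, let $y\in\S$. By Proposition \ref{prop4.A}, $\mu_y$ is a Gibbs measure.

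It gives no mass to configurations with finitely many particles. Indeed, by \eqref{eq5.A} it suffices to consider $X=\varnothing$, in an arbitrary frame reached from $\om$. Delete holes alternately on the two sides. At each step the mass of $X=\varnothing$ acquires the factor $\kappa_\circ$, because $K_\circ=1$ there, and these factors tend to $0$ by \eqref{eq5.D}. By duality, $\mu_y$ also gives no mass to configurations with finitely many holes.

In any other frozen configuration, one of the quantities \eqref{eq2.F} is eventually constant, so $V(r)$ is bounded. Together with Lemma \ref{lemma6.A}, this shows that almost all extreme components of $\mu_y$ satisfy the hypothesis of Lemma \ref{lemma6.B}. Thus $\mu_y=\int\mu_{y'}\,\pi(dy')$, where the $\mu_{y'}$ are extreme. By \eqref{eq3.C}, $\pi$ has bounded support. Applying this equality to $\D_yf$, we get
$$
\int(y-y')\,\mu_{y'}(\partial f)\,\pi(dy')=0.
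$$
Take $f=p_1$ and $f=p_1^2$, and use \eqref{eq3.C}. The result is $\int(y-y')^2\pi(dy')=0$. So $\mu_y$ is extreme. It has full support and therefore is not frozen. The measures $\mu_y$ are distinct by \eqref{eq3.C}.
\end{proof}

Now we remove the walls. Fix $\zeta_+>0>\zeta_-$. The space $\widetilde\Omega$ of bounded configurations from \cite{O21b} is the union of the compact open sets $\Sigma(a,b)$, where $a\in\zeta_+q^\Z$, $b\in\zeta_-q^\Z$, and $\Sigma(a,b)$ is the realization of $\Sigma$ with walls $a,b$. Fix $g>0$ and $\alpha\in\C\setminus\R$. Define Gibbs measures on $\widetilde\Omega$ as before, with $(a-x)(x-b)$ in \eqref{eq2.D} replaced by $|ab|\,|1-\alpha x/q|^2$. The ratios of the rates then do not depend on $a,b$.

The \emph{principal series} measure $M_\infty^{\alpha,\bar\alpha,\gamma,\bar\gamma}$ is the weak limit of the ensembles \eqref{eq4.D} with the numerator replaced by $|(\alpha x;q)_\infty|^2$. Its existence, when $|\alpha|^2<q|\gamma|^2$, is the main theorem of \cite{O21b}. For $t=q$ it is a $q$-zw-measure of \cite{GO}.

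\begin{corollary}\label{cor6.A}
Let $M$ be an extreme Gibbs measure on $\widetilde\Omega$ that is not frozen. There is a real $y$ such that, for all $a,b$, the restriction of $M$ to $\Sigma(a,b)$, multiplied by
$$
F_{a,b}(X):=\prod_{x\in X}\frac{(qx/a;q)_\infty(qx/b;q)_\infty}{|(\alpha x;q)_\infty|^2},
$$
is proportional to $\mu_y^{(a,b,g)}$. This $y$ belongs to $\S$ and determines $M$. If $|\alpha|^2<qg^2$, then every $y=\cos\varphi\in(-1,1)$ occurs, and $M=M_\infty^{\alpha,\bar\alpha,\gamma,\bar\gamma}$ with $\gamma=ge^{\sqrt{-1}\varphi}$.
\end{corollary}

\begin{proof}
The function $F_{a,b}$ is continuous and positive on $\Sigma(a,b)$. Multiplication by it converts the Gibbs property on $\widetilde\Omega$ into that of Definition \ref{def2.A}. Each invariant subset of $\Sigma(a,b)$ is the trace of an invariant subset of $\widetilde\Omega$, so extremality is inherited. Apply Theorem \ref{thm6.A}. Since $F_{qa,b}=F_{a,b}E(1/a)$, formula \eqref{eq5.B} shows that $y$ does not depend on $a,b$. The restrictions determine $M$.

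For the principal series, the same restriction and multiplication turn the $N$-particle ensembles into \eqref{eq4.D}. So their limit has the stated restrictions. It is therefore Gibbs and trivial on invariant sets.
\end{proof}

\section{The proportion of positive particles}\label{sect7}

Let $y$ be an interior point of $\S$, and put $j(x):=2x/Q_y(x)$. If $\tau$ is irrational, write $y=\cos\varphi$ with $0<\varphi<\pi$ and set
$$
J_+:=\frac{2(\pi-\varphi)}{L\sin\varphi},\qquad J_-:=\frac{2\varphi}{L\sin\varphi}.
$$
If $\tau$ is rational with denominator $d$, set
$$
J_+:=\frac1d\sum_{i\in\Z}j(gaq^{i/d}),\qquad J_-:=-\frac1d\sum_{i\in\Z}j(gbq^{i/d}).
$$
In both cases $J_\pm>0$. Define
\begin{equation}\label{eq7.A}
\rho(y):=\frac{J_+}{J_++J_-},\qquad v(y):=\frac{\rho'(y)}{J_++J_-}.
\end{equation}
For irrational $\tau$ these are $1-\varphi/\pi$ and $L/(2\pi^2)$.

The function $\rho$ is an increasing bijection from the interior of $\S$ onto $(0,1)$. In the rational case this is seen as follows. Since $\partial_yj=j^2$, the function $J_+$ increases and $J_-$ decreases. Moreover, $J_+$ blows up at the right endpoint of $\S$ and $J_-$ at the left one.

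\begin{theorem}\label{thm7.A}
Let $y$ be an interior point of $\S$, and write $\log_tr:=\log r/\log t$. As $r\to0$, $\mu_y$-almost surely
$$
\frac{n_+(r)}{\log_tr}\to\rho(y),\qquad \frac{n_-(r)}{\log_tr}\to1-\rho(y).
$$
Moreover, there are nonrandom numbers $m(r)\sim\rho(y)\log_tr$ such that $(n_+(r)-m(r))/\sqrt{\log_tr}$ converges in distribution to the centered normal law with variance $v(y)$.
\end{theorem}

\begin{proof}
Let $w$ be the part of $\xi$ outside $[-r,r]$, and $n:=\lfloor\log_tr\rfloor$.

\emph{Step} 1. We prove that $\sup_r\E V(r)<\infty$. Whenever the current walls are comparable in modulus, the products $K(w,\xi)$ are bounded above and below by positive constants. By \eqref{eq5.C}, the conditional probability of the next letter $\si$, given the letters already deleted, is then $O(\kappa_\si)$.

Between the levels $r_k$ and $r_{k+1}$, each word has at least one letter and at most a bounded number of letters. If $\La(r_k)$ is large, then by \eqref{eq5.D} all of them are holes with conditional probability close to $1$, and in that case $\La(r_{k+1})\le q^2\La(r_k)$. The case of small $\La(r_k)$ is dual. Since always $V_{k+1}\asymp V_k$, the conditional mean of $V_{k+1}$ is at most $\lambda V_k+C$ with some $\lambda<1$. This proves the claim.

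In particular, $V(r)$ is tight, and $\log V_k=O(\log k)$ almost surely. Note also that
\begin{equation}\label{eq7.B}
n_+(r)+n_-(r)=n+O(\log V(r)).
\end{equation}

\emph{Step} 2. We compare $\mu_{y+\epsi}$ with $\mu_y$. By \eqref{eq2.F}, the factors $\kappa$ in \eqref{eq5.C} depend on $y$ through $Q_y(x)$, where $x$ runs over the multiset $\mathcal X(w)$ formed by the points
$$
gaq^it^{-k}\quad(i<h_+\text{ or }k<n_-),\qquad gbq^it^{-k}\quad(i<h_-\text{ or }k<n_+),
$$
with $i,k\ge0$. Indeed, each letter contributes one row or one column of these two arrays. Since $Q_{y+\epsi}/Q_y=1-\epsi j$, we obtain
\begin{equation}\label{eq7.C}
\frac{\mu_{y+\epsi}(w)}{\mu_y(w)}=\frac{Z_{y+\epsi}(w)}{Z_y(w)}\prod_{x\in\mathcal X(w)}(1-\epsi j(x)).
\end{equation}

The ratio of the $Z$'s is bounded above and below. It tends to $1$ as $\epsi\to0$, uniformly in $r$ and in $w$ with bounded $V(r)$. To see this, note that the rescaled frames $\om_w$ stay in a compact set, and that the functions $K(w,\,\cdot\,)$ form a relatively compact subset of $C(\Sigma)$. Then use the continuity in Proposition \ref{prop3.A}.

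On the points involved, $|j(x)|\le C\min(|x|,|x|^{-1})$. So each letter contributes $O(1)$ to $\sum|j(x)|$. Let $S_m:=\sum_{x\in\mathcal X(w)}j(x)^m$. Then $S_m=O(n)$, and the product in \eqref{eq7.C} equals
$$
\exp\bigl(-\epsi S_1-\tfrac12\epsi^2S_2+O(|\epsi|^3n)\bigr).
$$
The ratio \eqref{eq7.C} has mean $1$. Hence, for small real $\epsi$,
\begin{equation}\label{eq7.D}
\E\,e^{-\epsi S_1}\le Ce^{C\epsi^2n}.
\end{equation}
By the Borel--Cantelli lemma, $S_1=o(n)$ almost surely along $r=r_k$.

\emph{Step} 3. Put $\mathcal J_m(x):=\sum_{i\in\Z}j(xq^i)^m$ and
$$
T_m(n_+,n_-):=\sum_{0\le k<n_-}\mathcal J_m(gat^{-k})+\sum_{0\le k<n_+}\mathcal J_m(gbt^{-k}).
$$
The difference $S_m-T_m$ is a signed sum of values of $j^m$ over subsets of the four sets $\{xq^{-i}t^{-k}:i\ge1,\,k\ge0\}$ with $x=ga,\,gb,\,g'a',\,g'b'$. Therefore
\begin{equation}\label{eq7.E}
S_m=T_m(n_+,n_-)+O\bigl((\log V(r))^2\bigr).
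\end{equation}

The functions $\mathcal J_m$ are invariant under $x\to qx$. The averages of $\mathcal J_1(gat^{-k})$ and $\mathcal J_1(gbt^{-k})$ over long intervals of $k$ converge to $J_+$ and $-J_-$, uniformly in the position of the interval. For rational $\tau$ this is periodicity. For irrational $\tau$ it is Weyl's theorem, together with
$$
\int_0^\infty\frac{dx}{1-2x\cos\varphi+x^2}=\frac{\pi-\varphi}{\sin\varphi}.
$$
For $\mathcal J_2=\partial_y\mathcal J_1$ the limits are $J_+'$ and $-J_-'$.

Thus $n_-J_+-n_+J_-=o(n)$ almost surely along $r_k$. With \eqref{eq7.B} and the monotonicity of $n_\pm(r)$, this proves the first assertion. It also gives
$$
S_2/n\to I:=(1-\rho)J_+'-\rho J_-'=\rho'\cdot(J_++J_-).
$$

\emph{Step} 4. Take $\epsi=z/\sqrt n$ in \eqref{eq7.C}, with $z$ real. The ratio has mean $1$, and it equals $\exp(-zS_1/\sqrt n-z^2I/2)$ times a bounded factor that tends to $1$ in probability. By \eqref{eq7.D} we have uniform integrability. So $\E\exp(-zS_1/\sqrt n)\to\exp(z^2I/2)$, and $S_1/\sqrt n$ is asymptotically normal with variance $I$. By \eqref{eq7.B} and \eqref{eq7.E}, the same holds for $T_1(n_+,n-n_+)/\sqrt n$.

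The increments of the function $k\mapsto T_1(k,n-k)$ are negative and bounded away from $0$ and $-\infty$. Their averages over long intervals tend to $-(J_++J_-)$, uniformly. Let $m(r)$ be the first integer at which this function is negative. Then $m(r)\sim\rho n$, and
$$
T_1(k,n-k)=-(J_++J_-)(k-m(r))+o(\sqrt n)
$$
for $k-m(r)=O(\sqrt n)$. The second assertion follows, with variance $I/(J_++J_-)^2=v(y)$.
\end{proof}

\section{Arbitrary boundary conditions}\label{sect8}

The next theorem says that the outer part of the system remembers only one number about the boundary condition near $0$.

\begin{theorem}\label{thm8.A}
Let $y$ be an interior point of $\S$, and $\rho=\rho(y)$. Let $r\to0$ along a sequence, and let $\xi_r\in\Sigma$ be arbitrary configurations such that
\begin{equation}\label{eq8.A}
\frac{n_+(r;\xi_r)}{\log_tr}\to\rho,\qquad \frac{n_-(r;\xi_r)}{\log_tr}\to1-\rho.
\end{equation}
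Then $\Gamma_r(\xi_r,\,\cdot\,)$ converges weakly to $\mu_y$.
\end{theorem}

Write $\xi\le\xi'$ if $n_+(r;\xi)\le n_+(r;\xi')$ and $n_-(r;\xi)\ge n_-(r;\xi')$ for all $r>0$. Number the particles of each sign from the outside, and place the missing ones at $0$. Then $\xi\le\xi'$ means that each particle of $\xi'$ lies weakly to the right of the corresponding particle of $\xi$.

\begin{lemma}\label{lemma8.A}
There is a constant $C$ with the following property. Suppose that
$$
n_+(r';\xi')-n_+(r';\xi)\ge C,\qquad n_-(r';\xi)-n_-(r';\xi')\ge C
$$
for all $r'\le r$. Then $\Gamma_r(\xi,F)\le\Gamma_r(\xi',F)$ for every increasing function $F$.
\end{lemma}

\begin{proof}
We use Holley's coupling \cite{Hol}. On the support of each of the two distributions, run the Markov chain with the rates $R$, suppressing the jumps that leave the support. The support consists of all rearrangements of the outer letters, except that the last outer letter of a word may be fixed. So the chain is irreducible, and the given distribution is its stationary law.

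An ordered pair of initial states exists. Keep the last outer letters in place, and move the other outer particles to the beginning in the positive word of $\xi'$ and in the negative word of $\xi$.

Corresponding particles live on the same $q$-lattice and move by single steps. So the order can only be destroyed by a jump from a common position $x$. If $C$ is large, a common position has modulus greater than $r/(qt)^2$, and no jump from it is suppressed. The two rates at $x$ are products of the nonnegative factors
$$
\frac{x-x'/t}{x-x'}\qquad\text{and}\qquad\frac{x-tx'}{x-x'},
$$
see \eqref{eq2.C} and \eqref{eq2.D}. For $x>0$ the first factor decreases and the second increases in $x'$, on each side of $x$. For $x<0$ it is the other way round. So moving the other particles to the right increases the rate of the jump to the right and decreases the rate of the jump to the left. Hence the chains can be coupled so that the order is preserved. Let the time go to infinity.
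\end{proof}

\begin{proof}[Proof of Theorem \ref{thm8.A}]
Take an interior point $y'>y$ of $\S$ and a number $\theta>0$ with $3\theta<\rho(y')-\rho$. Put $n:=\log_tr$.

Modify $\xi_r$ inside $[-r^{1+\theta},r^{1+\theta}]$, so that there the positive word consists of holes and the negative word of particles. This changes the rates outside $[-r,r]$ by factors $1+O(r^\theta)$. Any two rearrangements are connected by $O(n^2)$ transpositions. So the law of the outer letters changes by $o(1)$ in total variation, and we may work with the modified $\xi_r$.

Let $\xi'$ have law $\mu_{y'}$. By Theorem \ref{thm7.A}, with probability tending to $1$,
$$
n_+(r;\xi')-n_+(r;\xi_r)\ge2\theta n,\qquad n_-(r;\xi_r)-n_-(r;\xi')\ge2\theta n.
$$
Each word has at most $\theta n+1$ particles between the levels $r$ and $r^{1+\theta}$. Below $r^{1+\theta}$ neither difference can decrease by more than $2$, because of the modification. Hence Lemma \ref{lemma8.A} applies. Averaging over $\xi'$, we get
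$$
\limsup\Gamma_r(\xi_r,F)\le\mu_{y'}(F)
$$
for every continuous increasing $F$. Let $y'\downarrow y$, and argue in the same way from below. Then $\Gamma_r(\xi_r,F)\to\mu_y(F)$. Such functions $F$ separate probability measures on $\Sigma$, so the proof is complete.
\end{proof}

\begin{corollary}\label{cor8.A}
Let $r\to0$ along a sequence, and let $M^{(r)}$ be any probability measures on $\Sigma$ such that $M^{(r)}-M^{(r)}\Gamma_r\to0$ in total variation. If \eqref{eq8.A} holds in $M^{(r)}$-probability, then $M^{(r)}\to\mu_y$. In particular, for each $\rho\in(0,1)$ there is exactly one Gibbs measure under which $n_+(r)/\log_tr\to\rho$ and $n_-(r)/\log_tr\to1-\rho$ almost surely.
\end{corollary}

\begin{proof}
Integrate the conclusion of Theorem \ref{thm8.A} over the boundary condition. The existence in the last claim is given by Theorem \ref{thm7.A}.
\end{proof}

\section{Concluding remarks}\label{sect9}

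\subsection{Dependence on $\beta$}
Fix $q$, $g$, $b$, and $y=\cos\varphi\in(-1,1)$. The Fourier transform
$$
\int_\R j(e^u)e^{\sqrt{-1}ku}\,du=\frac{2\pi\sinh k(\pi-\varphi)}{\sin\varphi\,\sinh k\pi}
$$
has no real zeros. So for rational $\tau$, the quantity $J_+$ is a nonconstant analytic function of $\log a$. Hence, for all but countably many $a$, the proportion $\rho$ differs from $1-\varphi/\pi$ at every rational $\tau$. On the other hand, the sums defining $J_\pm$ are Riemann sums, and they tend to the irrational values as $d\to\infty$. Thus, for these $a$, the proportion is continuous in $\beta$ exactly at the irrational points.

For $t=q$, the ratio $J_+/J_-$ equals the ratio of the two diagonal values of the elliptic tail kernel of Cuenca, Gorin, and Olshanski \cite{CGO}.

\subsection{Markov dynamics}
The rates \eqref{eq2.C} are the limits of the jump rates of the $N$-particle $q$-Jacobi processes of \cite{O25}. They do not contain $y$, although the stationary measure of the limit process does. So the local jump rates do not determine that process: the last term of \eqref{eq3.B} plays the role of a boundary condition at $0$. In this language, Theorem \ref{thm6.A} describes all measures that are reversible for the local rates.

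\subsection{What remains open}
We have not listed the frozen orbits whose weights are summable. When $\tau$ is irrational, Theorem \ref{thm7.A} does not cover the endpoints $y=\pm1$. In Corollary \ref{cor6.A} we have not determined which values $|y|\ge1$ occur. The representation-theoretic meaning of the $q$-zw-measures, asked about in \cite{CGO}, is also not addressed here.

\begin{thebibliography}{99}

\bibitem{Ao} K. Aomoto, Jacobi polynomials associated with Selberg integrals. SIAM J. Math. Anal. 18 (1987), 545--549.

\bibitem{BGG} A. Borodin, V. Gorin, and A. Guionnet, Gaussian asymptotics of discrete $\beta$-ensembles. Publ. Math. IH\'ES 125 (2017), 1--78.

\bibitem{BO} A. Borodin and G. Olshanski, Harmonic analysis on the infinite-dimensional unitary group and determinantal point processes. Ann. of Math. 161 (2005), 1319--1422.

\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics. arXiv:2607.07617.

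\bibitem{Buf} A. I. Bufetov, Quasi-symmetries of determinantal point processes. Ann. Probab. 46 (2018), 956--1003.

\bibitem{CGO} C. Cuenca, V. Gorin, and G. Olshanski, The elliptic tail kernel. Int. Math. Res. Not. (2021); arXiv:1907.11841.

\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e, and M. Ma\"\i da, DLR equations and rigidity for the sine-beta process. Comm. Pure Appl. Math. 74 (2021), 172--222.

\bibitem{Geo} H.-O. Georgii, Gibbs measures and phase transitions. 2nd edition. De Gruyter, 2011.

\bibitem{GnO} A. Gnedin and G. Olshanski, $q$-Exchangeability via quasi-invariance. Ann. Probab. 38 (2010), 2103--2135.

\bibitem{GO} V. Gorin and G. Olshanski, A quantization of the harmonic analysis on the infinite-dimensional unitary group. J. Funct. Anal. 270 (2016), 375--418.

\bibitem{Hol} R. Holley, Remarks on the FKG inequalities. Comm. Math. Phys. 36 (1974), 227--231.

\bibitem{Mac} I. G. Macdonald, Symmetric functions and Hall polynomials. 2nd edition. Oxford University Press, 1995.

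\bibitem{O11} G. Olshanski, The quasi-invariance property for the Gamma kernel determinantal measure. Adv. Math. 226 (2011), 2305--2350.

\bibitem{O16} G. Olshanski, Extended Gelfand--Tsetlin graph, its $q$-boundary, and $q$-B-splines. Funct. Anal. Appl. 50 (2016); arXiv:1607.04201.

\bibitem{O21a} G. Olshanski, Macdonald polynomials and extended Gelfand--Tsetlin graph. Selecta Math. 27 (2021); arXiv:2007.06261.

\bibitem{O21b} G. Olshanski, Macdonald-level extension of beta ensembles and large-$N$ limit transition. Comm. Math. Phys. 385 (2021); arXiv:2007.06264.

\bibitem{O25} G. Olshanski, Infinite-dimensional $q$-Jacobi Markov processes. arXiv:2502.20813.

\bibitem{She} S. Sheffield, Random surfaces. Ast\'erisque 304 (2005).

\bibitem{Shi} J. Shiraishi, A family of integral transformations and basic hypergeometric series. Comm. Math. Phys. 263 (2006), 439--460.

\bibitem{St} J. V. Stokman, Multivariable big and little $q$-Jacobi polynomials. SIAM J. Math. Anal. 28 (1997), 452--480.

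\end{thebibliography}

\end{document}
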